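# Planes of Prime Order with Rational Joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a projective plane of large prime order $p$ is Desarguesian if it is defined over $\mathbf F_p$ by formulas of bounded length and its join operation is piecewise rational of bounded degree. In particular, no new plane of large prime order is obtained by bending the lines of the classical plane according to such formulas.

## 1. Introduction

Many finite projective planes are given by formulas. One starts from a field, distinguishes a few cases by an arithmetic condition such as being a square, and in each case computes the line through two points by a rational expression. The nearfield, André, Hall and semifield planes arise in this way. None of these constructions gives anything new in prime order, and an old conjecture asserts that every plane of prime order is Desarguesian. It is known for $p\le 7$. Approaches through coding theory are described in [Mo] and [Ba].

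The main results valid for all primes assume a large group of collineations. For instance, planes of prime order arising from planar functions are Desarguesian [G, Hi, RS]. We assume no collineations, and instead bound the length of the description. The cases may be distinguished by arbitrary first-order conditions. Exact definitions are given in §2.

**Theorem 1.** *For every $d$ there is $p_0$ with the following property. Let $\Pi$ be a projective plane of prime order $p>p_0$, of complexity at most $d$ over $\mathbf F_p$. If either the join or the meet of $\Pi$ is rational of complexity at most $d$, then $\Pi$ is Desarguesian.*

The closest earlier results concern geometries over an algebraically closed field whose operations are morphisms [S, KT]. There no division into cases occurs, and that division is our main difficulty. It does produce non-Desarguesian planes over $\mathbf R$ [Mou] and over finite fields that are not prime [P, Fo].

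Theorem 1 does not settle the full conjecture. Even for planes of bounded complexity, we do not know how to remove the rationality hypothesis. One would have to control exceptional covers, such as $x\mapsto x^3$ for $p\equiv 2\pmod 3$, occurring in the join itself.

## 2. Definable planes

**Definition 1.** A subset of $\mathbf F_q^m$ has *complexity at most $d$* if it is defined by a first-order formula in the language of rings with at most $d$ symbols, allowing parameters from $\mathbf F_q$. A projective plane has complexity at most $d$ over $\mathbf F_q$ if its set of points, its set of lines and its incidence relation are such subsets.

**Definition 2.** The join of such a plane is *rational of complexity at most $d$* if there exist

(i) a relation of complexity at most $d$ assigning to each point at most $d$ tuples, called its *names*, and

(ii) rational maps $f_1,\dots,f_d$ over $\mathbf F_q$ of degree at most $d$,

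such that the line through any two distinct points $x,y$ is $f_i(x',y')$, for some $i$ and some names $x',y'$ of $x,y$. Rationality of the meet is the dual notion.

In the simplest case each point is its own name. Other names allow one to solve auxiliary equations attached to each point separately. Since the hypotheses are self-dual, Theorem 1 is a special case of the following.

**Theorem 2.** *For every $d$ there is $p_0$ with the following property. Suppose $\mathbf F_q$ has characteristic greater than $p_0$. Then every projective plane of order $q$ and complexity at most $d$ over $\mathbf F_q$, whose join is rational of complexity at most $d$, is Desarguesian.*

The condition on the characteristic is necessary, as we show in §4.

## 3. Pseudofinite fields

Let $F$ be a nonprincipal ultraproduct, of characteristic $0$, of a sequence of finite fields $\mathbf F_q$. It is $\aleph_1$-saturated and pseudo-algebraically closed. The maps $x\mapsto x^q$ induce a topological generator $\sigma$ of $\operatorname{Gal}(F)\cong\widehat{\mathbf Z}$. Fix a countable elementary subfield $M$, with algebraic closure $k$. Then $F^{\rm alg}=F\otimes_Mk$.

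For a finite tuple $z$, write $\overline z$ for the algebraic closure of $k(z)$, and $\dim z$ for its transcendence degree over $k$. Independence means algebraic independence, over $k$ unless another base is named. We use two standard facts.

**(F1)** [A, Ki] Every formula $\varphi(z)$ over $M$ is equivalent in $F$ to a Boolean combination of formulas $\exists t\,P(z,t)=0$, where $P$ is a polynomial over $M$ and $t$ is a single variable.

**(F2)** [CDM] The dimension $r$ of a nonempty definable set is the largest transcendence degree of one of its elements over any countable field of definition. The set is an ultraproduct of sets with between $cq^r$ and $Cq^r$ elements, for some $c,C>0$. A type over a countable subfield has a realization independent, over that subfield, from any given countable set.

**Definition 3.** Let $E$ be an algebraically closed field of finite transcendence degree over $k$. A *Frobenius* of $E$ is an automorphism that extends $\sigma|k$ and fixes a transcendence basis.

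Let $g$ be a Frobenius, with fixed field $E_0$. The procyclic group $\operatorname{Gal}(E/E_0)$ maps onto $\operatorname{Gal}(M)\cong\widehat{\mathbf Z}$, hence isomorphically. So $E=E_0\otimes_Mk$. The regular extension $E_0$ of $M$ embeds in $F$, and we obtain a $k$-embedding $e\colon E\to F^{\rm alg}$ with $eg=\sigma e$.

For a tuple $z$ fixed by $g$, we say that $\varphi(z)$ *holds for $g$* if $F\models\varphi(ez)$. By (F1), this depends only on the restriction of $g$ to a finite Galois extension of $M(z)$. Two tuples from $F$ have the same type over $M$ exactly when the structures $(\overline z,\sigma,z)$ are isomorphic over $k$.

Now let $\Pi$ be an ultraproduct of planes of order $q$ and bounded complexity over $\mathbf F_q$, and choose $M$ so that $\Pi$ is defined over $M$. We may speak of $g$-points, $g$-lines and $g$-flags in $E$, and transfer statements about $\Pi$ to them through $e$. By (F2), the sets of points and of lines have dimension $2$, each line and each pencil has dimension $1$, and joins and meets are algebraic over their arguments.

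A point or line is *generic* if it has dimension $2$, and a flag is generic if it has dimension $3$. Counting dimensions gives the following, together with its dual.

**(G)** Two independent generic points form generic flags with their join. Conversely, if $(x,\ell)$ and $(y,\ell)$ are generic flags and $x,y$ are independent over $\ell$, then $x,y$ are independent.

Apply (G) to two independent realizations of a type over $\overline\ell\cap F$. We find that $\overline x\cap\overline\ell=k$ for every generic flag $(x,\ell)$. We also find that if $a$ is a tuple from $F$ with $\overline a=\overline x$, then the locus of $a$ over $\overline\ell$ is a curve whose field of definition has transcendence degree $2$ over $k$.

**Theorem 3.** *Suppose that*

**(R)** *the join of any two independent generic points $x,y$ has coordinates in the compositum $\overline x\,\overline y$.*

*Then $\Pi\cong\operatorname{PG}(2,F)$.*

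Theorem 2 follows. Otherwise, take an ultraproduct of counterexamples with characteristic tending to infinity, and put all parameters in $M$. The names of a point $x$ lie in $\overline x$, so (R) holds. The ultraproduct therefore satisfies Desargues' theorem, which is a first-order statement. This contradicts Łoś's theorem.

## 4. Bent lines

We call the lines of $\mathbf P^2$ *straight lines*, and write $\mathbf P^{2*}$ for the dual plane. Moulton's plane is obtained by replacing some straight lines with unions of pieces of straight lines. Nothing of this kind can be done by formulas over a large prime field.

**Proposition 1.** *Let $\Pi$ be a plane of complexity at most $d$ over $\mathbf F_p$, with point set $\mathbf P^2(\mathbf F_p)$. Suppose each line of $\Pi$ is contained in a union of $d$ straight lines. If $p$ is large in terms of $d$, then $\Pi$ is Desarguesian.*

Pass to an ultraproduct, and let $x$ be the meet of independent generic lines $\ell,\ell'$. At most $d$ straight lines meet $\ell$ in more than $d$ points, and they cover all but finitely many points of $\ell$. Hence $x$ lies on a straight line defined over $\overline\ell$, and likewise on one defined over $\overline{\ell'}$. These are distinct, since $x$ lies on no straight line defined over $k$. So $x$ has coordinates in $\overline\ell\,\overline{\ell'}$, and Theorem 3 applies to the dual of $\Pi$.

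In small characteristic the situation is different. Let $q=p^e$, with $p$ odd and $e\ge2$. Take as lines of $\mathbf F_q^2$ the vertical lines and the sets
$$y=mx+c\quad(m\text{ a square or }0),\qquad y=mx^p+c\quad(m\text{ a nonsquare}).$$
Since $\Delta y/\Delta x$ and $\Delta y/(\Delta x)^p$ have the same quadratic character, two points lie on exactly one line. This is a generalized André plane [Fo]. Its join is rational, and all complexities are bounded in terms of $p$. Its spread set contains the identity and is not commutative, so the plane is not Desarguesian.

## 5. Proof of Theorem 3

We first straighten the plane along each generic line. We then vary the Frobenius by elements of inertia groups, and use the existence and uniqueness of joins and meets to show that the straightenings agree.

Reading bijectivity over finite fields from monodromy is a familiar method; see [Fr]. Detecting tangency by a specialization under which two intersection points coalesce is a technique of Hrushovski and Zilber [HZ]. The transposition attached to a tangent line is used as in [Ha].

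Write $a\wedge b$ for the straight line through $a,b\in\mathbf P^2$, and $n\cdot a$ for the pairing of homogeneous coordinates. All valuations are trivial on $k$. We often use the following remark: if an element of an inertia group stabilizes a subfield on which the valuation is trivial, then it fixes that subfield pointwise.

### 1. Charts

**Lemma 1.** *Let $a,a'\in\mathbf P^2$ be generic, with $\overline a=\overline{a'}$. Suppose that over some algebraically closed extension of $k$ the loci of $a$ and $a'$ are straight lines, the first of them generic over $k$. Then $a'=\gamma a$ for some $\gamma\in\operatorname{PGL}_3(k)$.*

*Proof.* Embed the data in $\mathbf C$. Near $(a,a')$, their locus over $k$ is the graph of an invertible holomorphic germ $\phi$. The image of the straight line of slope $w$ through $a$ has zero curvature at $a'$ exactly when a certain cubic polynomial in $w$ vanishes. Its coefficients are polynomials in the derivatives of $\phi$ at $a$, so they lie in $\overline a$.

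By hypothesis this cubic has a root transcendental over $\overline a$. Its coefficients therefore vanish at $a$, and hence identically, since $a$ is generic. Thus $\phi$ takes lines to lines. By the local form of the fundamental theorem of projective geometry, $\phi$ is projective. Its graph is defined over $k$. $\square$

If $a,a'\in\mathbf P^2(F)$, then $\gamma$ is fixed by $\sigma$, so it lies in $\operatorname{PGL}_3(M)$.

Let $(y,\ell)$ be a generic flag, and let $\lambda\in\mathbf P^{2*}(F)$ satisfy $\overline\lambda=\overline\ell$. If $\lambda$ passes through a point $b\in\mathbf P^2(\overline y)$, we call $b$ the *centre* of $y$ for $\lambda$. The locus of $\lambda$ over $\overline y$ is then the pencil at $b$. So $b$ is unique and lies in $\mathbf P^2(F)$.

The centre is generic. Otherwise $\dim(\lambda,b)=2$, so $b$ is defined over $\overline\lambda\cap\overline y=k$, which is impossible for a point of a generic straight line. Hence $\overline b=\overline y$, and $\lambda$ is the locus of $b$ over $\overline\ell$.

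We call $\lambda$ a *chart* of $\ell$ if every point forming a generic flag with $\ell$ has a centre for $\lambda$. By saturation, this depends only on the type of $(\ell,\lambda)$ over $M$. The group $\operatorname{PGL}_3(M)$ acts on charts.

**Lemma 2.** *Every generic line has a chart.*

*Proof.* Fix a generic flag $(x,\ell)$, and let $y$ be a point of $\ell$ transcendental over $(x,\ell)$. By (R), $\ell$ has coordinates in $\overline y(x^+)$ for some finite tuple $x^+\supseteq x$ from $\overline x\cap F$. Let $X$ be a smooth projective surface over $M$ with function field $M(x^+)$.

Let $C\subset X$ be the locus of $x^+$ over $\overline\ell$. It is also the locus over $\overline{(y,\ell)}$. The field of definition of $C$ has algebraic closure $\overline\ell$, so distinct conjugates of $C$ over $\overline x$ pass through $x^+$. Hence $C^2>0$.

The algebraic closure of $\overline y(\ell)$ in $\overline y(x^+)$ defines a rational map, over $\overline y$, from $X$ to a smooth projective curve, with generic fibre $C$. If this curve had positive genus, the map would be a morphism, and we would have $C^2=0$. So $C$ is the generic member of a linear pencil defined over $\overline y$.

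The class of $C$ in $\operatorname{Pic}X$ is thus defined over $\overline y\cap\overline\ell=k$. Regard $C$ as a point of a complete linear system over $k$. Its locus $S$ over $k$ is a surface containing the pencil. The pencil is not defined over $\overline\ell$, since it would then be defined over $k$. Its conjugates over $\overline\ell$ give infinitely many lines of $S$ through the generic point of $S$. So $S$ is a plane.

Both $S$ and $C$ are $\sigma$-invariant, and a form of $\mathbf P^2$ over $M$ is trivial. Identifying $S$ with $\mathbf P^{2*}$ over $M$, we obtain $\lambda\in\mathbf P^{2*}(F)$ for which $y$ has a centre. Passing through $x^+$ is a nontrivial linear condition on $S$, so $x$ also has a centre.

By Lemma 1, applied over $\overline x$, the points $\lambda$ obtained from different $y$ are projectively equivalent. So one $\lambda$ serves for every $y$ transcendental over $(x,\ell)$. Every point of $\ell$ transcendental over $\ell$ has the same type over $\overline\ell\cap F$ as such a $y$. $\square$

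### 2. Nearby points

Fix a generic point $x$, and a transcendence basis $x_1,x_2$ of $M(x)$ over $M$. The *slope* of a generic flag $(x,m)$ is the ratio $dx_2/dx_1$ in the one-dimensional space $\Omega_{M(x,m)/M(m)}$.

Let $a\in\mathbf P^2(F)$ satisfy $\overline a=\overline x$. Write $d_a(w)$ for the straight line through $a$ with direction $\partial a/\partial x_1+w\,\partial a/\partial x_2$. Then $d_a$ is an isomorphism from $\mathbf P^1$ to the pencil at $a$, defined over $\overline x\cap F$. If $\mu$ is a chart of $m$ for which $x$ has centre $a$, and $w$ is the slope of $(x,m)$, then $\mu=d_a(w)$. In particular slopes are transcendental over $\overline x$.

Let $R$ be the henselization of $\overline x[u_1,u_2]$ at the origin, $L$ its fraction field, and $E=L^{\rm alg}$. Taylor expansion gives a $k$-embedding $T\colon\overline x\to R$ with $T(x_i)=x_i+u_i$. Put $y=T(x)$, so that $\overline y=T(\overline x)$. Let $\sigma$ act on $R$ through the coefficients. It commutes with $T$.

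Let $\Phi$ be the set of extensions of $\sigma$ from $L$ to $E$. It is a coset of $G=\operatorname{Gal}(E/L)$. For every $g\in\Phi$, the tuples $x,y$ are independent generic $g$-points.

Extend the order valuation of $R$ to a valuation $v_0$ of $E$. Its residue field $\kappa$ is the algebraic closure of $\overline x(w)$, where $w$ is the residue of $u_2/u_1$. The elements of $\Phi$ preserving $v_0$ form a coset $\Phi_0$ of the decomposition group $G_0$. They induce all the automorphisms of $\kappa$ that extend $\sigma|\overline x$ and fix $w$. These form a coset $\Theta$ of $H=\operatorname{Gal}(\kappa/\overline x(w))$.

For $a$ as above, put
$$\lambda=a\wedge T(a),\qquad A=\overline{(x,\lambda)},\qquad B=\overline{(y,\lambda)}.\tag{1}$$
The residue of $\lambda$ is $d_a(w)$. Comparing transcendence degrees, we see that $v_0$ is trivial on $A$ and on $B$, and that the residue map takes each of them isomorphically onto $\kappa$. It takes both $x$ and $y$ to $x$, and both $\overline x(\lambda)$ and $\overline y(\lambda)$ onto $\overline x(w)$.

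**Lemma 3.** *Every element of $F$ transcendental over $\overline x$ is the slope of exactly one generic flag $(x,m)$. Moreover, if $g\in\Phi_0$ and $\ell$ is the $g$-join of $x,y$, then $v_0$ is trivial on $\overline{(x,\ell)}$.*

*Proof.* Let $g\in\Phi_0$ induce $\theta\in\Theta$, and let $(x,m)$ be a generic $\theta$-flag of slope $w$. Take a chart $\mu$ of $m$, let $a$ be the centre of $x$, and form (1). The residue map takes $\overline\lambda$ onto $\overline\mu=\overline m$. Let $\ell$ be the lift of $m$ to $\overline\lambda$. Then
$$(A,g,x,\ell)\cong(\kappa,\theta,x,m)\cong(B,g,y,\ell).$$
So $\ell$ is the $g$-join of $x$ and $y$. As the join is unique, so is $m$.

Outside a finite set of lines, the slope is a definable function on the pencil of $x$, being rational on each component of its Zariski closure. We have shown that it is injective outside a finite set. A pencil has $q+1$ elements, so the image is cofinite in $F$. This proves the first assertion.

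By transfer, a flag $(x,m)$ of slope $w$ exists for every $\theta\in\Theta$. The construction above then gives the second assertion. $\square$

### 3. Averaging

The next lemma says that the conditions defining incidence do not ramify where the point and the line each remain generic.

**Lemma 4.** *Let $g$ and $g\tau$ be Frobenii of a field, and let $(x,m)$ be a generic $g$-flag. Suppose that $\tau$ fixes $x$ and $m$, preserves a valuation $v$ trivial on $\overline x$ and on $\overline m$, and acts trivially on its residue field. Then $(x,m)$ is a $g\tau$-flag.*

*Proof.* By transfer we may regard $(x,m)$ as a flag of $\Pi$. We use the notation of the preceding subsection. Let $J$ be the set of joins of $x,y$ for the various elements of $\Phi$. By (R), it is a countable set of tuples from $L$.

Let $\ell\in J$. Choose an element of $\Phi$ for which $\ell$ is the join, and a chart $\lambda$. Let $a$ and $b=T(c)$ be the centres of $x$ and $y$. Thus $\lambda=a\wedge b$. Put $A=\overline{(x,\lambda)}$ and $B=\overline{(y,\lambda)}$. Whether $\ell$ is the join for a given element of $\Phi$ depends only on its restrictions to $A$ and $B$.

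*We claim that $c=a$.* Suppose not. Put
$$n=a\wedge c,\qquad s=n\cdot b,\qquad t=T(n)\cdot a.$$
The elements $s,t$ lie in the maximal ideal of $R$. Their linear parts are $n\cdot dc=-dn\cdot c$ and $dn\cdot a=-n\cdot da$, which are nonzero because $a,c$ are generic.

Up to units of $R$, the elements $s$ and $t$ are coordinates of $\lambda$ in the pencils at $a$ and at $b$. Units of $R$ have roots of every order. By Puiseux's theorem,
$$AL=L(s^{1/\infty}),\qquad BL=L(t^{1/\infty}).$$

If $n$ is generic, the linear parts of $s,t$ are independent. Otherwise $n$ is the generic point of an irreducible curve $h=0$ over $k$. The tangent to this curve at $n$ is the pencil at a point algebraic over $n$, so it is not the pencil at $a$. Hence $h(\lambda)$ is a unit times $s$. Likewise it is a unit times $t$, so $s/t$ is a unit.

In either case, a monomial $s^it^j$ is an $e$th power in the henselization of $L$ at $v_0$ only if it is one in $L$. By Kummer theory, $G_0$ maps onto $\operatorname{Gal}(ABL/L)$. So $\ell$ is the join for some element of $\Phi_0$. But $v_0$ is nontrivial on $A$, since $v_0(s)>0$. This contradicts Lemma 3 and proves the claim.

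We are therefore in situation (1). Identify $A$ and $B$ with $\kappa$. Restriction gives maps $G\to H\times H$ and $\Phi\to\Theta\times\Theta$, taking $G_0$ and $\Phi_0$ onto the diagonals. The image of $G$ is consequently $\{(h,h'):hN=h'N\}$ for some closed normal subgroup $N$ of $H$.

For $\theta\in\Theta$, put $r(\theta)=1$ if $x$ and the residue of $\ell$ form a $\theta$-flag, and $r(\theta)=0$ otherwise. The function $r$ is locally constant. The proportions of $\Phi$ and of $\Phi_0$ for which $\ell$ is the join, in Haar measure, are respectively
$$\int_\Theta\int_N r(\theta)\,r(\theta\nu)\,d\nu\,d\theta\qquad\text{and}\qquad\int_\Theta r(\theta)\,d\theta .$$
The first is at most the second. Summed over $\ell\in J$, each gives $1$. Hence they are equal for every $\ell$, and so
$$r(\theta)=1\ \Longrightarrow\ r(\theta\nu)=1\quad\text{for all }\nu\in N.\tag{2}$$

Next let $n\in\mathbf P^{2*}(\overline x)$ be any generic straight line through $a$. It defines a place of $\overline x(\lambda)$ over $\overline x$. *We claim that $N$ contains the inertia groups at this place.* Consider the valuation of $L$ defined by the prime element $n\cdot b$ of $R$. It induces the place $n$ with ramification index $1$. So its inertia group maps onto an inertia group at $n$ in $\operatorname{Gal}(A/\overline x(\lambda))$.

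The residue of $\lambda$ for this valuation is $n$, and the residue of $b$ is a point of $n$ transcendental over $\overline x$. Together they have dimension $3$. So the valuation is trivial on $B$, and its inertia group acts trivially on $B$. Since $N$ is normal, the claim follows.

Finally, identify $\overline{(x,m)}$ with $\kappa$ by means of the slope of $(x,m)$. Take a chart $\mu$ of $m$, and apply the above to the $\ell$ and $\lambda$ constructed from it in Lemma 3. The automorphism $\tau$ fixes $\overline x$ and $\overline m$ pointwise, so $\tau|\kappa\in H$.

If $v$ is trivial on $\kappa$, then $\tau|\kappa=1$. Otherwise $v$ induces on $\overline x(\mu)$ the place at a straight line $n$, which is generic because $v$ is trivial on $\overline m$. In both cases $\tau|\kappa\in N$, and (2) applies. $\square$

### 4. Tangency

A *centre* of a generic point will now mean its centre for some chart of some line forming a generic flag with it.

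**Lemma 5.** *Any two centres of a generic point differ by an element of $\operatorname{PGL}_3(M)$.*

*Proof.* Let $a,a'$ be the centres of $x$ for charts $\lambda,\lambda'$ of lines $\ell,\ell'$. Comparing each with a third, we may assume that $\ell,\ell'$ are independent over $x$, and hence independent. Let $\Gamma$ be the locus of $a$ over $\overline{\ell'}$. By Lemma 1, it suffices to show that $\Gamma$ is a straight line. Suppose it is not.

Let $\lambda_0$ be the tangent to $\Gamma$ at $a$. Its locus over $\overline{\ell'}$ is the dual curve $\Gamma^*$. By biduality, the field of definition of $\Gamma^*$ has algebraic closure $\overline{\ell'}$. It follows that $\lambda_0$ is generic, and that
$$\overline{\lambda_0}\cap\overline{\ell'}=k.\tag{3}$$
Indeed, if this intersection were larger, $\Gamma^*$ would be defined over it. This would force $\overline{\lambda_0}=\overline{\ell'}$, whereas $\lambda_0$ is transcendental over $\overline{\ell'}$.

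Put $E=\overline{(\ell,\ell')}$, $K=\overline\ell\,\overline{\ell'}$ and $g=\sigma|E$. Choose a valuation $v$ of $E$, trivial on $\overline{(x,\ell')}$, under which $\lambda$ specializes to $\lambda_0$. We identify its residue field with $\overline{(x,\ell')}$, and mark residues with a tilde.

The valuation is trivial on $\overline\ell$, so it is unramified in $K/\overline{\ell'}(\lambda)$. In characteristic $0$ the generic tangent has contact of order $2$, so $v$ has ramification index $2$ in $K(a)/K$. Choose $\tau$ in its inertia group over $K$ with $\tau a\ne a$.

Let $W\subset\mathbf P^2\times\mathbf P^2$ be the locus of $(a,a')$ over $k$. Since the contact has order $2$, just two points of $W\cap(\lambda\times\lambda')$ specialize to $(a,a')$. They are $(a,a')$ and $\tau(a,a')$, and $\tau$ interchanges them.

Now $\ell,\ell'$ are also $g\tau$-lines, with charts $\lambda,\lambda'$. Let $z$ be their $g\tau$-meet, and let $c,c'$ be its centres. We examine three cases.

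*Case 1: $v$ is nontrivial on $\overline z$.* Then the residue fields of $\overline{(z,\ell)}$ and $\overline{(z,\ell')}$ are $\overline{\lambda_0}$ and $\overline{\ell'}$. By (3), $\tilde c$ is a $k$-point. But it lies on the generic straight line $\lambda_0$, which is impossible.

*Case 2: $v$ is trivial on $\overline z$, and $\tau z=z$.* By Lemma 4, applied to $g\tau$ and $\tau^{-1}$, the point $z$ is also the $g$-meet of $\ell,\ell'$. So $z=x$, and $\tau$ fixes $\overline x$ pointwise. This contradicts $\tau a\ne a$.

*Case 3: $v$ is trivial on $\overline z$, and $\tau z\ne z$.* On the locus of $(z,c,c')$ over $k$, the equations $\lambda\cdot c=\lambda'\cdot c'=0$ have two distinct solutions with the same residue. That residue is a generic point of the locus, hence a smooth point. By Hensel's lemma the reduced equations are not transversal. So the forms $\lambda_0\cdot d\tilde c$ and $\lambda'\cdot d\tilde c'$ are proportional. Differentiating the incidence equations, we find that
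$$d\lambda_0\cdot\tilde c\quad\text{and}\quad d\lambda'\cdot\tilde c'$$
are proportional, as differentials of the residue field over $k$. The same holds for $a,a'$ in place of $\tilde c,\tilde c'$, because $\lambda_0$ is tangent to $\Gamma$.

The differentials of $k(\lambda_0)$ and of $k(\lambda')$ span two planes. These meet in a line, since $\dim(\lambda_0,\lambda')=3$. The map $\eta\mapsto d\lambda_0\cdot\eta$ identifies the points of $\lambda_0$ with the lines in the first plane, and similarly for $\lambda'$. Hence $(\tilde c,\tilde c')=(a,a')$.

As $v$ is trivial on $\overline z$, the pair $(c,c')$ lies on $W$. So $c$ is $a$ or $\tau a$. Neither is fixed by $g\tau$, since $g\tau a\ne ga=a$ and $g\tau(\tau a)=a$. This is the final contradiction. $\square$

Thus, given a generic flag $(x,\ell)$ and any centre $a$ of $x$, there is a chart of $\ell$ for which $x$ has centre $a$. It is unique, being the locus of $a$ over $\overline\ell$.

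### 5. Comparison of charts

**Lemma 6.** *Let $x,y$ be independent generic points, and let $a$ be a centre of $x$. Put $K=\overline x\,\overline y$ and $E=K^{\rm alg}$. For an automorphism $g$ of $E$ extending $\sigma|K$, take the chart of the $g$-join of $x,y$ for which $x$ has centre $a$. Then the centre of $y$ for this chart does not depend on $g$.*

*Proof.* Let $g,g'$ give joins $\ell,\ell'$ and centres $b,b'$. By Lemma 5, $b'=\rho b$ with $\rho\in\operatorname{PGL}_3(M)$. Suppose $\rho\ne1$. The charts $\lambda=a\wedge b$ and $\lambda'=a\wedge\rho b$ are then not interalgebraic, since $\rho\lambda\ne\lambda$. So $\ell\ne\ell'$.

Let $U$ be the closed subgroup of $G=\operatorname{Gal}(E/K)$ generated by the inertia groups of all valuations trivial on $\overline x$, $\overline y$ and $\overline\ell$. It is normal. By (R), $G$ fixes $\ell$. By Lemma 4 and (F1), $\ell$ is the join for every element of $gU$. Define $U'$ similarly from $\ell'$. It suffices to prove $UU'=G$, for then $gU$ meets $g'U'$, and $\ell=\ell'$.

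Let $K_1/K$ be a finite Galois extension fixed by $UU'$. We show that it is unramified at every height-one prime $\mathfrak p$ of $\overline x\otimes_k\overline y$. This implies $K_1=K$, by purity of the branch locus and the Künneth formula $\pi_1(V\times V')=\pi_1(V)\times\pi_1(V')$ for smooth varieties over $k$ [SGA1, X 3.1 and XIII 4.6].

The residues $\tilde a,\tilde b$ at $\mathfrak p$ are generic, and $\dim(\tilde a,\tilde b)=3$. The residues of $\lambda,\lambda'$ are $n=\tilde a\wedge\tilde b$ and $n'=\tilde a\wedge\rho\tilde b$. If either is generic, the inertia at $\mathfrak p$ lies in $U$ or $U'$, as required.

Otherwise $n,n'$ are algebraic both over $\tilde a$ and over $\tilde b$. So they are defined over a common field of transcendence degree $1$ over $k$. The generic points $\tilde a$ and $\tilde b$ lie on $n\cap n'$ and on $n\cap\rho^{-1}n'$ respectively. Hence $n=n'=\rho n$.

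As $n$ is not defined over $k$, the collineation $\rho$ fixes a pencil of straight lines. This pencil is unique, and $n$ passes through its vertex $o\in\mathbf P^2(k)$. Thus $K_1$ can ramify only at primes containing $\delta=\det(o,a,b)$, written in affine coordinates for $a,b$.

Let $\mathfrak p$ be such a prime. The ring $\overline x\otimes\overline y$ is a union of finite étale extensions of $k(a)\otimes k(b)$. By going up, $\mathfrak p$ is contained in a prime lying over the diagonal $a=b$. The strict henselization at that prime is a regular local ring of dimension $2$, in which $\delta$ is a regular parameter.

By Abhyankar's lemma [SGA1, XIII 5.2], over this ring $K_1$ is obtained by adjoining $\delta^{1/e}$, where $e$ is the ramification index at $\mathfrak p$. So $e$ is also the ramification index at the order valuation of this ring. As in (1), that valuation is trivial on $\overline x$, $\overline y$ and $\overline\lambda$. Its inertia groups lie in $U$, so $e=1$. $\square$

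### 6. The isomorphism

Fix a generic point $x_0$ and a centre $a_0$ of it. Given a generic point $y$, choose $(x,a)$ realizing the type of $(x_0,a_0)$ over $M$ and independent from $y$. Let $\xi(y)$ be the centre of $y$ for the chart of the line $xy$ for which $x$ has centre $a$. Two choices of $(x,a)$ give structures $(\overline x\,\overline y,\sigma,x,a)$ that are isomorphic over $\overline y$. By Lemma 6, $\xi(y)$ is well defined.

Every generic line contains a realization of the type of $x_0$, transcendental over any given countable set. Indeed, for a set $S$ of points of density $\alpha$ in a plane of order $q$,
$$\sum_\ell\bigl(|\ell\cap S|-\alpha(q+1)\bigr)^2\le q|S|.$$
So if $S$ is $M$-definable of dimension $2$, the lines meeting it in at most $j$ points form a set of dimension at most $1$, for each $j$. A generic line therefore meets $S$ in an infinite set, and saturation applies.

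It follows that each generic line $\ell$ has a chart $\lambda(\ell)$ for which every point $y$ of $\ell$ transcendental over $\ell$ has centre $\xi(y)$. To compare two such points, choose $(x,a)$ with $x$ on $\ell$ and independent from both over $\ell$. Lemma 3 now reads as follows.

**(D)** If $y$ is a generic point, every straight line over $F$ through $\xi(y)$ that is transcendental over $y$ is $\lambda(\ell)$ for exactly one generic flag $(y,\ell)$.

We show in three steps that $(\xi,\lambda)$ extends to an isomorphism.

*Step 1. The maps $\xi,\lambda$ are bijections onto the generic points and lines of $\operatorname{PG}(2,F)$, and generic flags correspond.*

Suppose $\xi(y)=\xi(y')$ with $y\ne y'$. Take a point $z$ generic over $(y,y')$. Then the distinct lines $yz$ and $y'z$ contradict (D). So $\xi$ is injective.

Let $\ell$ be generic, and let $\zeta$ be an $F$-point of $\lambda(\ell)$ transcendental over $\ell$. Take $y$ generic over $(\ell,\zeta)$. By (D), $\xi(y)\wedge\zeta=\lambda(\ell')$ for some line $\ell'$, and $\ell'$ is independent from $\ell$. The meet $z$ of $\ell,\ell'$ satisfies $\xi(z)=\zeta$. Hence $\lambda$ is injective.

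By (D), every generic $\zeta\in\mathbf P^2(F)$ forms a generic flag with some $\lambda(\ell)$, so $\xi$ is surjective. Another application of (D) shows that $\lambda$ is surjective and that generic flags correspond.

*Step 2. For any generic point $z$ and generic line $m$, we have $z\in m$ if and only if $\xi(z)\in\lambda(m)$.*

Suppose $z\in m$ but $\xi(z)\notin\lambda(m)$. By Step 1 this flag is not generic, so $\overline z=\overline m$. Take $y\in m$ transcendental over $m$, and put $n=\xi(z)\wedge\xi(y)$. By (D), $n=\lambda(\ell)$ for a line $\ell\ne m$ through $z$. Then $y\notin\ell$, so the flag $(\xi(y),n)$ is not generic. Thus $n$ is defined over $\overline y$.

Over $\overline y$, the locus of $\lambda(m)$ is the pencil at $\xi(y)$, and the locus of $\xi(z)$ is $n$. By Lemma 1, a projective isomorphism $\pi\colon\mathbf P^{2*}\to\mathbf P^2$ over $k$ takes this pencil onto $n$. Hence $\pi^{-1}(\eta)\cdot\eta=0$ for the generic point $\eta=\xi(y)$. This gives a nondegenerate alternating form in three variables, which is impossible.

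Conversely, suppose $z\notin m$ but $\xi(z)\in\lambda(m)$. Take $y\in m$ transcendental over $(z,m)$. The line $zy$ is generic, and $\lambda(zy)$ contains both $\xi(z)$ and $\xi(y)$ by what was just proved. So $\lambda(zy)=\lambda(m)$, contrary to injectivity.

*Step 3. Extension to all points and lines.*

We use a form of Bruck's clique argument [Br]. Let $\mathcal P_0$ be a set of points and $\mathcal L_0$ a set of lines in one plane. Suppose they are identified, preserving incidence and nonincidence, with such sets in another plane. Suppose that in both planes each point of $\mathcal P_0$ lies on only countably many lines outside $\mathcal L_0$. Then the identification extends to all lines having uncountably many points in $\mathcal P_0$.

Indeed, let $m\notin\mathcal L_0$ be such a line, and put $S=m\cap\mathcal P_0$. In the other plane, any two points of $S$ are joined by a line outside $\mathcal L_0$. So $S$ is covered there by countably many lines through one of its points. One of them, $n$, contains uncountably many points of $S$. A point of $S$ off $n$ would lie on uncountably many lines outside $\mathcal L_0$. Hence $S\subseteq n$, and by symmetry $S=n\cap\mathcal P_0$.

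Apply this first to the generic points and lines. A nongeneric line through a generic point $x$ is algebraic over $x$, so the hypothesis holds.

If a line $m$ is not defined over $M$, each point $y$ of $m$ transcendental over $m$ is generic. Otherwise $y$ would be independent from $m$, and so would a pair of conjugates of $y$ independent over $m$. But such a pair determines $m$. The identification therefore extends to all lines not defined over $M$, and each of these has only countably many nongeneric points.

The dual argument now extends the identification to all points. Only countably many lines remain, and one more application includes them. Thus $\Pi\cong\operatorname{PG}(2,F)$, which proves Theorem 3. $\square$
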